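\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,bm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gs}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\im}{im}

\title{The Manickam-Mikl\'os-Singhi problem for generators\\ in finite classical polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
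\maketitle

\begin{abstract}
The Manickam-Mikl\'os-Singhi problem asks how few blocks of an incidence structure can have nonnegative weight when its points carry real weights with nonnegative sum. It originates in Bier's distribution invariants of association schemes, and has mainly been studied for subsets of a set and subspaces of a vector space. In this article we solve it for the generators of all finite classical polar spaces: there are always at least as many nonnegative generators as there are generators through a point. This determines the first distribution invariant of every dual polar graph. In rank at least three we also prove that only the point-pencils attain the bound, except on the Klein quadric. The proof transfers a local counting argument for Cameron-Liebler sets to real eigenvectors.
\end{abstract}

\section{Introduction}

In~\cite{bier}, Bier attached a \emph{distribution invariant} to each eigenspace of an association scheme. It is the least number of positive entries in a vector of that eigenspace without zero entries. For the first eigenspace of the Johnson scheme, the problem of determining it led to the conjecture of Manickam, Mikl\'os and Singhi~\cite{mm,ms}: any $n\geq4k$ real numbers with nonnegative sum have at least $\binom{n-1}{k-1}$ nonnegative $k$-sums. After partial results in~\cite{ahs,css,pok}, proofs of this conjecture appeared in 2026 \cite{fc,mms2,mms3}.

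The problem has also been studied in finite geometry. Its analogue for $k$-dimensional subspaces of $\F_q^n$ was proved for $k\mid n$ in~\cite{ms}, for $n\geq3k$ in~\cite{css} (see also~\cite{hs}), and for $n\geq 2k$ and large $q$ in~\cite{ihr}. Partial geometries were treated in~\cite{im}. In this article we deal with the dual polar graphs, for which the problem takes the following form.

\begin{definition}
A \emph{weight function} on a polar space $\cP$ is a real function $w$ on its points. The weight $w(X)$ of a point set or subspace $X$ is the sum of the weights of its points. We write $\cF(w)$ for the set of generators $\pi$ with $w(\pi)\geq0$. These are the \emph{nonnegative} generators, and the others are \emph{negative}.
\end{definition}

The question is how small $\cF(w)$ can be when $w(\cP)\geq0$. One heavy point $P$ can make $\cF(w)$ equal to the \emph{point-pencil} of all generators through $P$. If $\cP$ has a spread, a standard averaging argument (see~\cite{bd,ms}) shows that $\cF(w)$ cannot be smaller. However, $\cQ^+(4n+1,q)$, $\cH(2d-1,q)$ and, for odd $q$, $\cQ(4n,q)$ have no spreads. Their existence is open for most of the spaces $\cH(2d,q)$ and most other quadrics in odd characteristic~\cite{dbkm}. The result of Huang and Sudakov~\cite{hs} on hypergraphs with equal codegrees does not apply either, since some pairs of points lie in no generator. To our knowledge, in rank at least three the minimum was previously known only in the presence of a spread.

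Our approach comes from the work of De Boeck, Rodgers, Storme and \v{S}vob~\cite{drss} on Cameron-Liebler sets of generators. They consider sets whose characteristic vector lies in the sum $V_0\perp V_1$ of the first two eigenspaces. A count around a point-generator flag shows that such a set, if small, either contains a given point-pencil or meets it in few elements. An average over the points of a generator then produces a point where the second alternative fails \cite[Lemma 6.5 and Theorem 6.7]{drss}. We apply this idea to the positive part of the vector of generator weights. That vector is neither a characteristic vector nor an element of $V_0\perp V_1$. The flag count nevertheless survives as an inequality, and a convexity argument in the style of Lata{\l}a and Oleszkiewicz~\cite{lo} keeps the vector close to $V_0\perp V_1$.

Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:count} contains the counting argument. In Section~\ref{sec:ex} we give examples and show that one negative generator forces many nonnegative ones. Section~\ref{sec:small} treats generalised quadrangles and the Klein quadric. The main result is Theorem~\ref{main} in Section~\ref{sec:class}: in every finite classical polar space $\cF(w)$ is at least as large as a point-pencil, and in rank at least three, apart from $\cQ^+(5,q)$, equality holds only for point-pencils.

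\section{Preliminaries}\label{sec:prelim}

\subsection*{Polar spaces}

Throughout, $\cP$ is a finite classical polar space of rank $d\geq2$ over $\F_q$, and $\Omega$ is its set of generators. Dimensions are projective. The parameter $e$ of $\cP$ is $0$ for $\cQ^+(2d-1,q)$, $\frac12$ for $\cH(2d-1,q)$, $1$ for $\cW(2d-1,q)$ and $\cQ(2d,q)$, $\frac32$ for $\cH(2d,q)$, and $2$ for $\cQ^-(2d+1,q)$. In the Hermitian cases $q$ is a square. The facts in this subsection are standard, see~\cite[Section 9.4]{bcn}.

\begin{notation}
We write $[k]=\frac{q^k-1}{q-1}$ and $s=q^e$, and we put
\[
M=sq^{d-1}+1,\quad m=sq^{d-2}+1,\quad N=\prod_{i=0}^{d-2}(sq^i+1),\quad D=\prod_{i=0}^{d-2}sq^i,\quad c=\frac DN\;.
\]
\end{notation}

There are $M[d]$ points and $MN$ generators, and each generator has $[d]$ points. A point lies in $N$ generators, a line in $N/m$ generators, and a $(d-2)$-space in $s+1$ generators. Each generator is disjoint to $(M-1)D$ generators. By Witt's theorem, the automorphism group is transitive on ordered pairs of disjoint generators.

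Two generators are \emph{neighbours} if they meet in a $(d-2)$-space. We write $P^\perp$ for the set of points collinear with $P$, including $P$. If $P$ is not in the generator $\pi$, then $\pi^P=\langle P,P^\perp\cap\pi\rangle$ is the unique neighbour of $\pi$ through $P$, and
\begin{equation}\label{proj}
\pi^P\cap\tau=\langle P,\pi\cap\tau\rangle\qquad\text{for every generator }\tau\text{ through }P.
\end{equation}
Working in the quotient space at $P$, it follows that exactly $D$ generators through $P$ are disjoint to $\pi$.

The generators of $\cQ^+(2d-1,q)$ form two classes $\Omega_1$ and $\Omega_2$. Neighbours lie in different classes, and disjoint generators lie in the same class if and only if $d$ is even. Every subspace of dimension at most $d-2$ lies in equally many generators of both classes.

\subsection*{Dual polar graphs}

The \emph{dual polar graph} has vertex set $\Omega$, with neighbours adjacent. Let $A_1$ be its adjacency matrix, let $A$ be the point-generator incidence matrix, and let $\bm j$ denote an all-one vector.

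\begin{theorem}[{\cite[Theorem 9.4.3]{bcn}, \cite[Section 2]{drss}}]\label{eig}
The eigenvalues of $A_1$ are $\theta_i=s[d-i]-[i]$ for $i=0,\dots,d$. The corresponding eigenspaces $V_0,\dots,V_d$ satisfy $V_0=\langle\bm j\rangle$ and $\im(A^t)=V_0\perp V_1$.
\end{theorem}

The $\theta_i$ are decreasing, with $\theta_0-\theta_1=M$ and $\theta_1-\theta_2=m+q-1$. The entries of $A^tw$ are the weights of the generators, and their sum is $Nw(\cP)$. Hence $V_1$ consists of the vectors $A^tw$ with $w(\cP)=0$.

For $\bm v\in\mathbb R^\Omega$ we write $\bm v_i$ for its component in $V_i$. We write $\overline{\bm v}(P)=\frac1N\sum_{\pi\ni P}\bm v(\pi)$ for its average on the point-pencil with vertex $P$.

\subsection*{Spreads and Cameron-Liebler sets}

A \emph{spread} is a set of $M$ generators partitioning the points. We use that spreads exist in $\cW(2d-1,q)$, in $\cQ(2d,q)\cong\cW(2d-1,q)$ for even $q$, and in $\cQ^+(7,q)$ for $q\leq4$, see~\cite{dbkm}. For two small spaces we also need the classification of the Cameron-Liebler sets with parameter $1$.

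\begin{theorem}[{\cite[Theorems 3.7, 3.19 and 6.4]{drss}}]\label{cl}
Let $\cL$ be a set of $N$ generators of $\cP$ that has exactly one element in every spread.
\begin{itemize}
\item[(i)] If $\cP=\cQ(6,2)$, then $\cL$ is a point-pencil, or one class of generators of an embedded $\cQ^+(5,2)$, or a plane together with all its neighbours.
\item[(ii)] If $\cP=\cQ^+(7,2)$, then for $i=1,2$ the set $\cL\cap\Omega_i$ consists of all elements of $\Omega_i$ through a point, or of all neighbours of a generator of the other class.
\end{itemize}
\end{theorem}

\section{The counting argument}\label{sec:count}

For a point $P$ in a generator $\tau$, let $\Phi(P,\tau)$ be the set of neighbours of $\tau$ that do not contain $P$. Since $\pi^P$ is unique, the sets $\{\tau\}\cup\Phi(P,\tau)$ with $\tau\ni P$ partition $\Omega$.

\begin{lemma}\label{ident}
Let $w$ be a weight function, let $\tau$ be a generator and let $P\in\tau$.
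\begin{itemize}
\item[(i)] The neighbours of $\tau$ have total weight $\theta_1w(\tau)+w(\cP)$.
\item[(ii)] The generators disjoint to $\tau$ have total weight $D(w(\cP)-w(\tau))$.
\item[(iii)] The generators in $\Phi(P,\tau)$ have total weight $(m-1)(w(\tau)-w(P))+w(\cP\setminus P^\perp)$.
\item[(iv)] If $w(\cP)=0$ and $\bm z=A^tw$, then the total in (iii) equals $(m-1)w(\tau)-m\overline{\bm z}(P)$.
\end{itemize}
\end{lemma}
\begin{proof}
We count how often each point $X$ occurs. It lies in $s[d-1]=\theta_1+1$ neighbours of $\tau$ if $X\in\tau$, and in one otherwise. This gives (i). It lies in $D$ generators disjoint to $\tau$ if $X\notin\tau$, which gives (ii).

A point $X\in\tau\setminus\{P\}$ lies in $q^{d-2}$ hyperplanes of $\tau$ missing $P$, so in $m-1$ elements of $\Phi(P,\tau)$. For $X\notin\tau$, the neighbour $\tau^X$ belongs to $\Phi(P,\tau)$ exactly when $X\notin P^\perp$. This proves (iii).

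Finally $m\overline{\bm z}(P)=(m-1)w(P)+w(P^\perp)$, and $w(P^\perp)=-w(\cP\setminus P^\perp)$ if $w(\cP)=0$. This proves (iv).
\end{proof}

\begin{lemma}\label{norm}
Put $\mu=\frac{(m-1)(s+q)}{ms}$. For every $\bm v\in\mathbb R^\Omega$ we have
\[
\sum_P\overline{\bm v}(P)^2=\frac{[d]\,\|\bm v_0\|^2+\mu\|\bm v_1\|^2}{N}\;.
\]
\end{lemma}
\begin{proof}
The left-hand side is $N^{-2}\bm v^tA^tA\bm v$. The matrix $A^tA$ has eigenvalue $[d]N$ on $V_0$ and vanishes on $V_2,\dots,V_d$. Let $\bm z\in V_1$ and sum Lemma~\ref{ident}(iv) over the points $P\in\tau$. Each neighbour of $\tau$ misses $q^{d-1}$ of these points, so
\[
q^{d-1}\theta_1\bm z(\tau)=(m-1)[d]\,\bm z(\tau)-m\sum_{P\in\tau}\overline{\bm z}(P)\;.
\]
As $(m-1)[d]-q^{d-1}\theta_1=q^{d-2}(s+q)=m\mu$, we find $\sum_{P\in\tau}\overline{\bm z}(P)=\mu\bm z(\tau)$. Hence $A^tA$ has eigenvalue $\mu N$ on $V_1$.
\end{proof}

\begin{notation}\label{setup}
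We call $w$ \emph{small} if $w(\cP)=0$ and $|\cF(w)|\leq N$. For a small $w$ we put $\bm z=A^tw$ and $\bm g=\max(\bm z,0)$, taken entrywise. Since $\cF(w)\neq\Omega$ we have $\bm g\neq\bm0$, and we always scale $w$ so that the entries of $\bm g$ sum to $N$.

We fix a set $\cL\supseteq\cF(w)$ of exactly $N$ generators, with characteristic vector $\bm\chi$. We put $G(P)=\overline{\bm g}(P)$ and $\delta(P)=\overline{\bm\chi}(P)$. Note that $\sum_PG(P)=\sum_P\delta(P)=[d]$.
\end{notation}

The next lemma is our version of the alternative in~\cite{drss}: a point-pencil carries little weight unless most of it is nonnegative.

\begin{lemma}\label{flag}
If $w$ is small, then $G(P)(1-\delta(P))\leq\frac1m$ for every point $P$.
\end{lemma}
\begin{proof}
Suppose that $P$ lies in $\delta'N$ nonnegative generators, so $\delta'\leq\delta(P)$. By Lemma~\ref{ident}(iv), the set $\{\tau\}\cup\Phi(P,\tau)$ has total weight $m(w(\tau)-\overline{\bm z}(P))$. We add this over the nonnegative $\tau\ni P$. The sets involved are pairwise disjoint, so the result is at most the sum of the entries of $\bm g$. Thus $mN(G(P)-\delta'\overline{\bm z}(P))\leq N$. The lemma follows since $\overline{\bm z}(P)\leq G(P)$.
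\end{proof}

The following argument adapts the device of~\cite{lo}, where it is applied to the absolute value of a linear function on the hypercube.

\begin{lemma}\label{convex}
If $w$ is small, then $\sum_{i\geq2}\|\bm g_i\|^2\leq\frac{N}{m+q-1}$.
\end{lemma}
\begin{proof}
If $\bm g(\pi)>0$, then $(A_1\bm g)(\pi)\geq(A_1\bm z)(\pi)=\theta_1\bm g(\pi)$. Hence $\bm g^tA_1\bm g\geq\theta_1\|\bm g\|^2$, which gives
\[
(\theta_0-\theta_1)\|\bm g_0\|^2\geq(\theta_1-\theta_2)\sum_{i\geq2}\|\bm g_i\|^2\;.
\]
It remains to note that $\|\bm g_0\|^2=N/M$.
\end{proof}

We can now prove the inequality on which the main result rests.

\begin{theorem}\label{key}
Put $\varepsilon=\frac{s+q}{s(m+q-1)}$ and $\beta=\frac{m-1}{m}(1-\varepsilon)$. If $w$ is small, then
\begin{itemize}
\item[(i)] $\displaystyle\sum_PG(P)\Big(G(P)-\frac1m\Big)\geq\beta+\frac{\mu}{N}\|\bm g-\bm\chi\|^2$;
\item[(ii)] $\displaystyle\sum_PT(P)\geq\beta$, where $T(P)=G(P)\big(2\delta(P)-\frac1m\big)-\delta(P)^2$.
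\end{itemize}
\end{theorem}
\begin{proof}
As $\bm g$ is supported on $\cL$, we have $\langle\bm g,\bm\chi\rangle=N$ and so $\|\bm g\|^2=N+\|\bm g-\bm\chi\|^2$. Lemmas~\ref{norm} and~\ref{convex} give
\[
\sum_PG(P)^2\geq\frac{[d]}M+\mu\Big(1-\frac1M-\frac1{m+q-1}\Big)+\frac\mu N\|\bm g-\bm\chi\|^2\;.
\]
We subtract $\frac1m\sum_PG(P)=\frac{[d]}m$. Then (i) follows from $\frac{\mu}{m+q-1}=\frac{m-1}m\varepsilon$ and
\[
\mu\Big(1-\frac1M\Big)-[d]\Big(\frac1m-\frac1M\Big)=\frac{m-1}{mM}\big((s+q)q^{d-1}-(q^d-1)\big)=\frac{m-1}m\;.
\]

The vector $\bm g-\bm\chi$ is orthogonal to $\bm j$, so Lemma~\ref{norm} yields $\sum_P(G(P)-\delta(P))^2\leq\frac\mu N\|\bm g-\bm\chi\|^2$. Now (ii) follows from (i), because
\begin{equation}\label{Tform}
T(P)=G(P)\Big(G(P)-\frac1m\Big)-(G(P)-\delta(P))^2\;.\qedhere
\end{equation}
\end{proof}

\section{Properties and examples}\label{sec:ex}

We write $\bm1_X$ for the characteristic function of a point set $X$.

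\begin{example}\label{pencil}
Let $P$ be a point and $w=\bm1_P-\frac1{M[d]}\bm j$. Then $w(\cP)=0$. The generators through $P$ have weight $1-\frac1M$ and all others have weight $-\frac1M$. So $\cF(w)$ is a point-pencil.
\end{example}

\begin{example}\label{klein}
Let $\tau$ and $\rho$ be disjoint planes of $\cQ^+(5,q)$, and let $P\in\tau$. For a large number $K$ put
\[
w=K([3]\bm1_P-\bm1_\tau)+\bm1_\rho-\tfrac1M\bm j\;.
\]
Then $w(\cP)=0$. The first term is positive on the planes through $P$ other than $\tau$, and negative on the planes that meet $\tau$ but miss $P$. It vanishes on $\tau$ and on the planes disjoint to $\tau$.

For these remaining planes $\sigma$ we have $w(\sigma)=|\sigma\cap\rho|-[3]/M$, where $1<[3]/M<[3]$. This is negative unless $\sigma=\rho$, since two planes of the same class meet in a point. So $\cF(w)$ is a point-pencil with $\tau$ replaced by $\rho$, and it also has $N$ elements.
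\end{example}

\begin{lemma}\label{spread}
Suppose that $\cP$ has a spread and that $w(\cP)\geq0$. Then $|\cF(w)|\geq N$. If equality holds, then every spread contains exactly one element of $\cF(w)$.
\end{lemma}
\begin{proof}
The weights in a spread sum to $w(\cP)$, so every spread meets $\cF(w)$. The images of a given spread under the automorphism group contain on average $|\cF(w)|/N$ elements of $\cF(w)$.
\end{proof}

As in earlier work on the problem~\cite{ahs,css}, we will exploit the blocks that are disjoint to a negative block.

\begin{definition}
A number $\gamma\in(0,1)$ is \emph{admissible} for $\cP$ if, whenever $w(\cP)=0$, each negative generator is disjoint to at least $\gamma N$ nonnegative generators.
\end{definition}

\begin{lemma}\label{adm1}
The number $c^2\frac{s}{s+q}$ is admissible for every $\cP$.
\end{lemma}
\begin{proof}
Let $w(\cP)=0$ and $w(\tau)<0$. Among the generators disjoint to $\tau$, let $\pi$ have the largest weight, and let $n$ be the number of nonnegative ones. By Lemma~\ref{ident}(ii) we have $w(\pi)>0$.

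Define $w'$ to agree with $w$ outside $\tau$, and put $w'(Q)=w(\cP\setminus Q^\perp)/(m-1)$ for $Q\in\tau$. A point outside $\tau$ is non-collinear with $q^{d-1}$ points of $\tau$. Hence $w'(\cP)=(1+q/s)\,w(\cP\setminus\tau)>0$. For $Q\in\tau$ and a generator $\sigma\ni Q$, Lemma~\ref{ident}(iii) now reads
\begin{equation}\label{harm}
(m-1)w'(\sigma)=\sum_{\rho\in\Phi(Q,\sigma)}w'(\rho)\;.
\end{equation}

Let $S_j$ be the sum of $\max(w'(\sigma),0)$ over the generators $\sigma$ with $\dim(\sigma\cap\tau)=j-1$. Then $S_0\leq nw(\pi)$. For $j\geq1$ we sum~\eqref{harm} over the pairs $(Q,\sigma)$ with $\dim(\sigma\cap\tau)=j-1$, $Q\in\sigma\cap\tau$ and $w'(\sigma)>0$. By~\eqref{proj}, every $\rho$ that occurs has $\dim(\rho\cap\tau)=j-2$. It occurs at most once for each $Q\in\tau\setminus\rho$, since $\sigma=\rho^Q$. Therefore
\[
(m-1)[j]\,S_j\leq q^{j-1}[d-j+1]\,S_{j-1}\;.
\]
By induction and the $q$-binomial theorem,
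\[
\sum_{j=0}^dS_j\leq S_0\sum_{j=0}^d\gs dj\frac{q^{\binom j2}}{(m-1)^j}=S_0\prod_{i=0}^{d-1}\Big(1+\frac{q^i}{m-1}\Big)=\frac{s+q}{sc}\,S_0\;.
\]

On the other hand, by Lemma~\ref{ident}(ii) the generators meeting $\pi$ have total $w'$-weight $(N-D)w'(\cP)+Dw(\pi)\geq Dw(\pi)$. This total is at most $\sum_jS_j$. Thus $D\leq\frac{s+q}{sc}\,n$, as required.
\end{proof}

Better values are available in some cases. The construction below uses trace forms of the type introduced by Delsarte and Goethals~\cite{dg}.

\begin{lemma}\label{adm2}
If $\cP$ has a spread, then $c$ is admissible. If $e\in\{0,\frac12\}$, then $cs/q$ is admissible.
\end{lemma}
\begin{proof}
Let $w(\cP)=0$ and $w(\tau)<0$. Suppose that $\cS$ is a multiset of generators disjoint to $\tau$ which covers every point outside $\tau$ exactly $t\geq1$ times. Then $|\cS|=t(M-1)$. Every image of $\cS$ under the stabiliser of $\tau$ has total weight $-tw(\tau)>0$, so it has a nonnegative member. The stabiliser is transitive on the $(M-1)D$ generators disjoint to $\tau$, so at least $D/t$ of them are nonnegative. A spread through $\tau$ gives such an $\cS$ with $t=1$.

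Now let $e\in\{0,\frac12\}$ and $t=q/s$, and let $\Tr$ be the trace from $\F_{q^d}$ to $\F_q$. We realise $\cP$ in the $\F_q$-space of pairs $(x,u)\in\F_{q^d}^2$. Its equation is $\Tr(ux^t)=0$ if $e=0$, and $\Tr(ux^t)+\Tr(ux^t)^t=0$ if $e=\frac12$. We may take $\tau$ to be given by $x=0$. For $a\in\F_{q^d}$ put
\[
\pi_a=\{(x,\,ax-a^tx^{t^2}) : x\in\F_{q^d}\}\;.
\]
This is an $\F_q$-subspace. On $\pi_a$ we have $\Tr(ux^t)=\Tr(b)-\Tr(b)^t$ with $b=ax^{t+1}$, so $\pi_a$ is a generator disjoint to $\tau$.

For $x\neq0$, the additive map $a\mapsto ax-a^tx^{t^2}$ vanishes exactly when $b=b^t$. Its kernel therefore has $t$ elements, and each point lies in $0$ or $t$ of the $\pi_a$. Since $q^d=t(M-1)$, each of the $(M-1)[d]$ points outside $\tau$ is covered exactly $t$ times.
\end{proof}

\section{Generalised quadrangles and the Klein quadric}\label{sec:small}

In rank two a short eigenvalue argument of the kind used in~\cite{css,im} suffices, also for non-classical quadrangles. We include it for completeness.

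\begin{theorem}\label{gq}
Let $w$ be a weight function with total weight $0$ on a finite generalised quadrangle with $t+1$ lines through each point. Then at least $t+1$ lines are nonnegative.
\end{theorem}
\begin{proof}
Let $\ell$ be a line of largest weight. We may assume $w(\ell)>0$, as otherwise all lines have weight $0$. As in Lemma~\ref{ident}(i), the other lines meeting $\ell$ have total weight $(t-1)w(\ell)$, and there are at least $2t$ of them. If at most $t-1$ were nonnegative, this total would be smaller than $(t-1)w(\ell)$.
\end{proof}

\begin{theorem}\label{q5}
If $\cP=\cQ^+(5,q)$ and $w(\cP)=0$, then $|\cF(w)|\geq2q+2=N$.
\end{theorem}
\begin{proof}
By the Klein correspondence, we view the generators as the points and planes of $\PG(3,q)$. Neighbours are then incident point-plane pairs, and disjoint generators are non-incident point-plane pairs. Here $\theta_1=q$, and the weights in each class sum to $0$.

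Let $X$ be the set of nonnegative points and $Y$ the set of nonnegative planes, and suppose that $|X|+|Y|\leq2q+1$. By duality we may assume $|X|\leq q$. Scale $w$ so that a point $R$ of largest weight has weight $1$. By Lemma~\ref{ident}(i), the planes through $R$ have total weight $q$, and each plane $\pi$ satisfies $qw(\pi)<|\pi\cap X|$. Hence
\[
q^2<\sum_{\pi\in Y,\ \pi\ni R}|\pi\cap X|\leq|Y|+(|X|-1)(q+1)\leq q|X|+q\;.
\]
So $|X|=q$ and $|Y|\leq q+1$.

If $X$ were not contained in a line, at most one plane would contain $X$, and the sum above would be at most $q+q(q-1)=q^2$. So $X$ lies on a line $\ell$. Each plane through $\ell$ has positive weight, because all points outside it are negative. Thus $Y$ is the set of the $q+1$ planes through $\ell$.

The point of $\ell\setminus X$ is negative. By Lemma~\ref{ident}(ii) some plane missing it is nonnegative, a contradiction.
\end{proof}

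\section{Classification results}\label{sec:class}

In this section $d\geq3$, except in the main theorem and its corollaries, and we use Notation~\ref{setup}. We will show that a small weight function is nonnegative on a whole point-pencil. Call a point $P$ \emph{heavy} if $\delta(P)>\frac{m+1}{2m}$. Distinct points lie in at most $N/m$ common generators, so
\begin{equation}\label{two}
\delta(P)+\delta(Q)\leq1+\frac1m\qquad\text{for }P\neq Q\;.
\end{equation}
In particular there is at most one heavy point.

\begin{lemma}\label{light}
If $w$ is small and $m\geq9$, then the points that are not heavy contribute at most $\frac{4[d]}{3m^2}$ to $\sum_PT(P)$.
\end{lemma}
\begin{proof}
It suffices to prove $T(P)\leq\frac{4\delta(P)}{3m^2}$ for such a point $P$. This is clear if $\delta(P)\leq\frac1{2m}$. Otherwise write $m\delta(P)=1+u$, with $u\leq\frac{m-1}2$. Lemma~\ref{flag} gives $G(P)\leq\frac{1}{m-1-u}$, and so
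\[
T(P)\leq\frac{(1+u)^3-mu^2}{m^2(m-1-u)}\;.
\]
The required inequality is therefore implied by $E(u)\geq0$, where
\[
E(u)=(m-4)-(5m+8)u+(3m^2-9m-4)u^2-3mu^3\;.
\]

Let $u\leq\frac12$. Then $E(u)\geq5-(5m+8)u+\frac74m^2u^2$, since $3m^2-\frac{21}2m-4\geq\frac74m^2$ for $m\geq9$. This quadratic is positive because $(5m+8)^2<35m^2$.

Let $\frac12\leq u\leq\frac{m-1}2$. Then $E(u)\geq uR(u)$ with $R(u)=(3m^2-9m-4)u-3mu^2-(5m+8)$. The function $R$ is concave, and
\[
R(\tfrac12)=\tfrac32m^2-\tfrac{41}4m-10>0,\qquad R(\tfrac{m-1}2)\geq6m^2-35m-24>0\;.\qedhere
\]
\end{proof}

\begin{theorem}\label{criterion}
Suppose that $m\geq9$ and that some admissible $\gamma$ satisfies
\begin{equation}\label{cond}
L:=m(m-1)(1-\varepsilon)-\frac43[d]>\frac{1-\gamma}{\gamma^2}\;.
\end{equation}
If $w$ is small, then $\cF(w)$ is a point-pencil.
\end{theorem}
\begin{proof}
Suppose not. As $|\cF(w)|\leq N$, every point $P$ then lies in a negative generator. The generators disjoint to it miss $P$, so $\delta(P)\leq1-\gamma$. By Lemma~\ref{flag} we get $G(P)\leq\frac1{m\gamma}$, and~\eqref{Tform} gives $T(P)\leq\frac{1-\gamma}{m^2\gamma^2}$. We use this bound for the heavy point, if there is one, and Lemma~\ref{light} for the other points. Theorem~\ref{key}(ii) then gives $m^2\beta\leq\frac43[d]+\frac{1-\gamma}{\gamma^2}$, contradicting~\eqref{cond}.
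\end{proof}

\begin{lemma}\label{check}
The hypotheses of Theorem~\ref{criterion} hold for all $\cP$ of rank $d\geq3$ other than $\cQ^+(5,q)$, $\cQ(6,2)\cong\cW(5,2)$, $\cQ^+(7,2)$ and $\cQ^+(9,2)$.
\end{lemma}
\begin{proof}
In all these cases $m\geq9$. We use the estimates
\[
[d]<\frac{(m-1)q^2}{s(q-1)},\qquad\frac1c=\prod_{i=0}^{d-2}\Big(1+\frac1{sq^i}\Big)<\exp\Big(\frac q{s(q-1)}\Big)\;.
\]

Let $e\geq1$. Then $\varepsilon\leq\frac2{m+1}$ and $[d]<2(m-1)$, so $L>(m-1)(m-\frac{14}3)>34$. It suffices to find an admissible $\gamma>\frac16$. If $s\geq3$, then $c^2>\exp(-1)$ and Lemma~\ref{adm1} provides one. If $s=2$, then $q=2$ and $e=1$, so $\cP$ has a spread and we take $\gamma=c>\exp(-1)$.

Let $e=\frac12$, so $q=s^2$ and $m\geq s^3+1$. Then $\varepsilon\leq\frac14$ and $[d]<\frac43s(m-1)$, so $L>(m-1)(\frac34m-\frac{16}9s)\geq3s^3$. As $c>\exp(-\frac23)>\frac12$, the value $\gamma=c/s$ has $\gamma^{-2}<4s^2<L$.

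Let $e=0$ and $d\geq4$. Then $\varepsilon=\frac{q+1}{q^{d-2}+q}\leq\frac1q$. Separating the first factor of $1/c$, we see that $\gamma=c/q$ satisfies $\gamma^{-2}<4q^2\exp(\frac2{q-1})$.
\begin{itemize}
\item If $q\geq5$, then $L>(m-1)(\frac45m-\frac53q)>12q^2$ and $\gamma^{-2}<7q^2$.
\item If $q\in\{3,4\}$ and $d\geq5$, then $L>(m-1)(\frac23m-2q)>12q^3$ and $\gamma^{-2}<11q^2$.
\item If $q=2$ and $d\geq6$, then $\varepsilon\leq\frac16$, so $L>(m-1)(\frac56m-\frac{16}3)>141$, while $\gamma^{-2}<119$.
\end{itemize}
The two remaining spaces have spreads, and we take $\gamma=c$. For $\cQ^+(7,3)$ we have $L=\frac{20}3$ and $\gamma=\frac{27}{80}$, so $\frac{1-\gamma}{\gamma^2}<6$. For $\cQ^+(7,4)$ we have $L>90$ and $\gamma=\frac{32}{85}$, so $\gamma^{-2}<8$.
\end{proof}

Three spaces over $\F_2$ need separate arguments.

\begin{lemma}\label{q9}
If $\cP=\cQ^+(9,2)$ and $w$ is small, then $\cF(w)$ is a point-pencil.
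\end{lemma}
\begin{proof}
Here $m=9$, $N=270$, $[d]=31$, $\theta_1=14$, $\mu=\frac83$ and $\beta=\frac{28}{45}$. By Lemma~\ref{adm2}, a negative generator is disjoint to at least $32$ nonnegative generators, all of which lie in the other class. Suppose that every point lies in a negative generator.

By Theorem~\ref{key}(ii) and Lemma~\ref{light}, there is a heavy point $P$ with $T(P)\geq\frac{28}{45}-\frac{124}{243}>0.11$. Put $a=1-\delta(P)$, so that $aN$ elements of $\cL$ miss $P$ and $\frac{32}{270}\leq a<\frac49$. Lemma~\ref{flag} gives
\[
T(P)\leq\frac{17}{81a}-\frac29-(1-a)^2\;.
\]
The right-hand side is convex for $0<a\leq\frac49$, and it is below $0.09$ at $a=\frac{64}{270}$ and at $a=\frac49$. Hence $a<\frac{64}{270}$. It follows that the negative generators through $P$ all lie in one class, say $\Omega_1$. If there are $a'N$ of them, then $a\leq a'\leq\frac12$.

Let $x_iN$ be the sum of the entries of $\bm g$ on $\Omega_i$, so $x_1+x_2=1$. Summing the inequality $(A_1\bm g)(\pi)\geq14\bm g(\pi)$ over $\Omega_2$ gives $31x_1\geq14x_2$, so $x_2\leq\frac{31}{45}$. The weights in $\Omega_2$ sum to $0$, so the negative ones sum to $-x_2N$.

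Put $y=\overline{\bm z}(P)$ and $H=G(P)-y\geq0$. The negative generators $\tau\ni P$ have total weight $-HN$, and their sets $\Phi(P,\tau)$ are disjoint subsets of $\Omega_2$. Summing Lemma~\ref{ident}(iv) over them gives $8H+9a'y\leq x_2$. Since $9a'\leq8$, this implies $9a'G(P)\leq x_2$, and so
\[
G(P)\leq\frac{31}{405a}\leq\frac{31}{48}\;.
\]

By concavity, $\delta(P)-G(P)\geq1-a-\frac{31}{405a}>0.23$ for $\frac{32}{270}\leq a\leq\frac{64}{270}$. We apply the Cauchy-Schwarz inequality separately to the elements of $\cL$ that contain $P$ and to those that do not. This gives
\[
\frac{\|\bm g-\bm\chi\|^2}N\geq\frac{(\delta(P)-G(P))^2}{a(1-a)}>\frac{0.23^2}{0.181}>0.29\;.
\]
So the right-hand side of Theorem~\ref{key}(i) exceeds $1.39$.

On the left-hand side, $P$ contributes at most $\frac{31}{48}(\frac{31}{48}-\frac19)<0.35$. Any other point $Q$ has $\delta(Q)<\frac{94}{270}$ by~\eqref{two}. By Lemma~\ref{flag} it contributes at most $\frac{\delta(Q)}{81(1-\delta(Q))^2}\leq\frac{2.36}{81}\delta(Q)$. The left-hand side is thus less than $0.35+0.91=1.26$, a contradiction.
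\end{proof}

\begin{lemma}\label{q67}
If $\cP$ is $\cQ(6,2)$ or $\cQ^+(7,2)$ and $w$ is small, then $\cF(w)$ is a point-pencil.
\end{lemma}
\begin{proof}
By Lemma~\ref{spread}, the set $\cF(w)$ is one of those in Theorem~\ref{cl}. In both spaces $D=8$.

Let $\cP=\cQ(6,2)$, so $\theta_1=5$, and let $\pi$ be a plane of largest weight. By Lemma~\ref{ident}, its neighbours have total weight $5w(\pi)$, and the planes meeting it in exactly a point have total weight $(8-1-5)w(\pi)>0$. So $\cF(w)$ contains at least five neighbours of $\pi$, and a plane meeting $\pi$ in exactly a point.

One class of generators of $\cQ^+(5,2)$ contains no two neighbours. In the set formed by a plane $\rho$ and its neighbours, only $\rho$ has more than two neighbours, and no element meets $\rho$ in exactly a point. Hence $\cF(w)$ is a point-pencil.

Let $\cP=\cQ^+(7,2)$, so $\theta_1=6$. Let $x_i$ be the sum of the entries of $\bm g$ on $\Omega_i$, where we may assume $x_2\geq x_1$. Then $x_2>0$, and the negative weights in $\Omega_i$ sum to $-x_i$.

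Suppose that $\cF(w)\cap\Omega_2$ is the set of neighbours of some $\pi\in\Omega_1$. Then $x_2=6w(\pi)$. The generators disjoint to $\pi$ lie in $\Omega_1$ and have total weight $-8w(\pi)$. So $x_1\geq8w(\pi)>x_2$, a contradiction.

Thus $\cF(w)\cap\Omega_2$ consists of the elements of $\Omega_2$ through a point $P$. The two halves of the point-pencil of $P$ cover every point equally often, so the elements of $\Omega_1$ through $P$ also have total weight $x_2$. As $x_2\geq x_1$, none of them is negative.
\end{proof}

We now present the main result.

\begin{theorem}\label{main}
Let $\cP$ be a finite classical polar space of rank $d\geq2$ with parameter $e$ over $\F_q$. If the points of $\cP$ are given real weights with nonnegative sum, then at least
\[
\prod_{i=0}^{d-2}(q^{e+i}+1)
\]
generators have nonnegative weight, and this bound is sharp. If $d\geq3$ and $\cP\neq\cQ^+(5,q)$, then equality holds if and only if the nonnegative generators are exactly the generators through a fixed point.
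\end{theorem}
\begin{proof}
Subtracting a nonnegative constant from all point weights can only shrink $\cF(w)$. So it suffices to prove both statements when $w(\cP)=0$. For $d=2$ and for $\cQ^+(5,q)$ the bound is given by Theorems~\ref{gq} and~\ref{q5}. In all other cases, if $|\cF(w)|\leq N$ then $\cF(w)$ is a point-pencil, by Theorem~\ref{criterion} and Lemmas~\ref{check}, \ref{q9} and~\ref{q67}. Sharpness is Example~\ref{pencil}.
\end{proof}

Example~\ref{klein} shows that $\cQ^+(5,q)$ must be excluded from the second statement.

\begin{corollary}
The first distribution invariant of the dual polar graph of $\cP$, that is, the least number of positive entries in a vector of $V_1$ without zero entries, equals $N$.
\end{corollary}
\begin{proof}
The vectors of $V_1$ are the vectors $A^tw$ with $w(\cP)=0$, and the one in Example~\ref{pencil} has no zero entries.
\end{proof}

A \emph{fractional spread} assigns nonnegative numbers to the generators so that those through any point sum to $1$. Even when spreads do not exist, fractional spreads are hard to destroy.

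\begin{corollary}
If $\cL$ is a set of fewer than $N$ generators, then some fractional spread vanishes on $\cL$. If $d\geq3$ and $\cP\neq\cQ^+(5,q)$, the same holds for every set of $N$ generators that is not a point-pencil.
\end{corollary}
\begin{proof}
If there is no such fractional spread, Farkas' lemma gives a $w$ with $w(\cP)>0$ and $w(\pi)\leq0$ for all $\pi\notin\cL$. After subtracting a small constant we have $w(\cP)\geq0$ and $\cF(w)\subseteq\cL$. Now apply Theorem~\ref{main}.
\end{proof}

For smaller subspaces we can combine Theorem~\ref{main} with the vector space results in~\cite{ms,css}. These state that if $k\mid d$ or $d\geq3k$, then every weighting of the points of $\PG(d-1,q)$ with nonnegative sum has at least $\gs{d-1}{k-1}$ nonnegative $(k-1)$-spaces.

\begin{corollary}
Let $k\mid d$ or $d\geq3k$, and let $w(\cP)\geq0$. Then the number of nonnegative $(k-1)$-spaces of $\cP$ is at least the number of $(k-1)$-spaces through a point.
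\end{corollary}
\begin{proof}
At least $N\gs{d-1}{k-1}$ pairs consist of a nonnegative $(k-1)$-space and a generator containing it. This is also the number of pairs consisting of a $(k-1)$-space through a fixed point and a generator containing it. All $(k-1)$-spaces lie in equally many generators.
\end{proof}

\subsection*{Summary}

Table~\ref{tab} lists the results for generators. We have not classified the extremal sets in rank two or on the Klein quadric, and we have not treated the $(k-1)$-spaces with $k\nmid d$ and $d<3k$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|l|l|}\hline
Polar space & minimum of $|\cF(w)|$ & extremal sets & Reference\\\hline\hline
rank $2$ & $q^e+1$ & include the point-pencils & Theorem~\ref{gq}\\\hline
$\cQ^+(5,q)$ & $2(q+1)$ & not only point-pencils & Theorem~\ref{q5}, Example~\ref{klein}\\\hline
all others & $\prod_{i=0}^{d-2}(q^{e+i}+1)$ & exactly the point-pencils & Theorem~\ref{main}\\\hline
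\end{tabular}
\caption{The least number of nonnegative generators.}\label{tab}
\end{table}

\begin{thebibliography}{99}
\small
\bibitem{ahs} N. Alon, H. Huang and B. Sudakov. Nonnegative $k$-sums, fractional covers, and probability of small deviations. \emph{J. Combin. Theory Ser. B} 102 (2012), 784--796.
\bibitem{bier} T. Bier. A distribution invariant for association schemes and strongly regular graphs. \emph{Linear Algebra Appl.} 57 (1984), 105--113.
\bibitem{bd} T. Bier and P. Delsarte. Some bounds for the distribution numbers of an association scheme. \emph{European J. Combin.} 9 (1988), 1--5.
\bibitem{bcn} A. E. Brouwer, A. M. Cohen and A. Neumaier. \emph{Distance-Regular Graphs}. Springer, 1989.
\bibitem{css} A. Chowdhury, G. Sarkis and S. Shahriari. The Manickam-Mikl\'os-Singhi conjectures for sets and vector spaces. \emph{J. Combin. Theory Ser. A} 128 (2014), 84--103.
\bibitem{dbkm} J. De Beule, A. Klein and K. Metsch. Substructures of finite classical polar spaces. In \emph{Current Research Topics in Galois Geometry}, Nova Science, 2011.
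\bibitem{drss} M. De Boeck, M. Rodgers, L. Storme and A. \v{S}vob. Cameron-Liebler sets of generators in finite classical polar spaces. arXiv:1712.06176.
\bibitem{dg} P. Delsarte and J.-M. Goethals. Alternating bilinear forms over $GF(q)$. \emph{J. Combin. Theory Ser. A} 19 (1975), 26--50.
\bibitem{fc} L. Fan and Y. Chen. A proof of the Manickam-Mikl\'os-Singhi conjecture. arXiv:2611.41040.
\bibitem{hs} H. Huang and B. Sudakov. The minimum number of nonnegative edges in hypergraphs. \emph{Electron. J. Combin.} 21(3) (2014), P3.7.
\bibitem{ihr} F. Ihringer. A note on the Manickam-Mikl\'os-Singhi conjecture for vector spaces. arXiv:1405.0909.
\bibitem{im} F. Ihringer and K. Meagher. Manickam-Mikl\'os-Singhi conjectures on partial geometries. arXiv:1606.06275.
\bibitem{lo} R. Lata{\l}a and K. Oleszkiewicz. On the best constant in the Khinchin-Kahane inequality. \emph{Studia Math.} 109 (1994), 101--104.
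\bibitem{mm} N. Manickam and D. Mikl\'os. On the number of non-negative partial sums of a non-negative sum. \emph{Colloq. Math. Soc. J\'anos Bolyai} 52 (1988), 385--392.
\bibitem{ms} N. Manickam and N. M. Singhi. First distribution invariants and EKR theorems. \emph{J. Combin. Theory Ser. A} 48 (1988), 91--103.
\bibitem{pok} A. Pokrovskiy. A linear bound on the Manickam-Mikl\'os-Singhi conjecture. arXiv:1308.2176.
\bibitem{mms2} \emph{Proof of the MMS conjecture}. arXiv:2612.08455.
\bibitem{mms3} \emph{Counting nonnegative $k$-sums: The Manickam-Mikl\'os-Singhi conjecture and beyond}. arXiv:2612.12625.
\end{thebibliography}

\end{document}
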